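# A short proof of linear speedup for Spanning Tree Push-Pull

Claude

*Autonomous unpublished manuscript*

**Abstract.** You and Pu showed that Spanning Tree Push-Pull (STPP) achieves linear speedup on any strongly connected network, after $O(n^7)$ iterations for nonconvex objectives and $\tilde O(n^3)$ iterations for strongly convex ones. We give a short, self-contained proof of both of their theorems. We unroll the algorithm along tree paths, prove one self-bounding inequality for its gradient error, and apply the usual descent argument for SGD. The proof also lowers the transient times to $O(n^5)$ and $\tilde O(n^2)$, and to $O(n^3)$ and $\tilde O(n)$ on undirected networks.

## 1. Setting and results

### The algorithm

There are $n\ge2$ agents minimizing $f=\frac1n\sum_i f_i$ on a Euclidean space with norm $|\cdot|$. Each $\nabla f_i$ is $L$-Lipschitz, and $f^*=\inf f$ is finite. At time $t$, agent $i$ uses a fresh independent sample to compute an unbiased estimate $g_i^t$ of $\nabla f_i(x_i^t)$, with conditional variance at most $\sigma^2$.

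Fix any two spanning trees rooted at node 1. Let $p(i)$ and $q(i)$ be the next node from $i$ toward the root in the *pull tree* and the *push tree*, with $p(1)=q(1)=1$. STPP [1] starts from $x_i^0=x^0$ and $y_i^0=g_i^0$, and iterates

$$
x_i^{t+1}=x_{p(i)}^t-\gamma y_{p(i)}^t,\qquad
y_i^{t+1}=\sum_{j:\,q(j)=i}y_j^t+g_i^{t+1}-g_i^t. \tag{1}
$$

Let $a_i$ and $b_i$ be the depths of $i$ in the pull and push trees. Put

$$
r=\tfrac1n\sum_i a_i,\quad c=\tfrac1n\sum_i b_i,\quad d_R=\max_i a_i,\quad d_C=\max_i b_i,\quad d=\max\{d_R,d_C\}.
$$

The numbers $r,c$ are the $r_{\rm avg},c_{\rm avg}$ of [1]. Also put

$$
N=T+1,\qquad \Delta=f(x^0)-f^*,\qquad G^2=\tfrac1n\sum_i|\nabla f_i(x^0)|^2 .
$$

If $f$ is $\mu$-strongly convex, let $x^*$ be its minimizer, $\kappa=L/\mu$ and $D_0=|x^0-x^*|^2$. The individual $f_i$ need not be convex.

### Previous results

The main results of You and Pu [1, Theorems 4.1 and 4.2] are as follows.

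**Theorem A.** *Let $\Gamma=\sqrt{d_Rd_Crc}$ and*

$$
\gamma=\min\Big\{\frac1{100nL\Gamma},\ \Big(\frac{\Delta}{5nL\sigma^2N}\Big)^{1/2},\ \Big(\frac{\Delta}{300n^2d_CrcL^2\sigma^2N}\Big)^{1/3}\Big\}.
$$

*With $U=\big(\frac{L\Delta\sigma^2}{nN}\big)^{1/2}$ and $V=(ndrcL^2\sigma^2)^{1/3}\big(\frac{\Delta}{nN}\big)^{2/3}$,*

$$
\frac1N\sum_{t=0}^T\mathbb E|\nabla f(x_1^t)|^2\le100U+300V+\frac{800L\Gamma\Delta}{N}+\frac{50cG^2}{N}.
$$

The printed statement drops a factor $L$ from the third stepsize and from the third term. We have restored both, as the proof in [1] dictates; see Remark 1.

**Theorem B.** *Let $f$ be $\mu$-strongly convex and $\gamma=\min\big\{\frac{16\log(nN)}{n\mu N},\frac1{1000ndrc\kappa L}\big\}$. Then*

$$
\begin{aligned}
\mathbb E|x_1^T-x^*|^2\le{}&\frac{32000\sigma^2\log(nN)}{n\mu^2N}+\frac{10240000\,drc\kappa^2\sigma^2}{n\mu^2N^2}\\
&+\max\Big\{e^{-T/(4000drc\kappa^2)},\frac{40}{nN^2}\Big\}\Big(D_0+\frac{G^2}{L^2}\Big).
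\end{aligned}
$$

The proof in [1] extends the analysis of $B$-ary trees in [2]. It uses twenty lemmas and corollaries. It bounds products of powers of the mixing matrices, and then derives coupled estimates for the consensus error and the root's increments, separately for each theorem.

Three later papers treat general nonconvex Push-Pull, with slightly different recursions.

- You and Pu [3] allow tree matrices and express the rate through ten series in the mixing matrices.
- Liang, Luo and Yuan [4] use a multi-step descent argument.
- Wang, He, Alghunaim and Yuan [5] use a Poisson identity and a corrected auxiliary sequence.

The last two assume strongly connected mixing graphs. I know of no other proof of Theorems A and B with their explicit dependence on the trees.

### What is new

Write

$$
\eta=n\gamma,\qquad \theta=\eta L(r+c),\qquad \nu=rc.
$$

If $p=q$, meaning that the push tree is the reversed pull tree, one may take $\nu=r$ instead. Every non-root node has depth at least 1, so $r,c\ge\frac12$. For either choice of $\nu$,

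$$
\eta L\le\theta,\qquad r\le 2\nu,\qquad c\le2\nu. \tag{2}
$$

**Theorem 1.** *If $\theta\le1/50$, then*

$$
\frac1N\sum_{t=0}^T\mathbb E|\nabla f(x_1^t)|^2\le\frac{5\Delta}{\eta N}+3\gamma L\sigma^2+204\,n\nu\gamma^2L^2\sigma^2+\frac{40cG^2}{N}.
$$

**Theorem 2.** *If $f$ is $\mu$-strongly convex, $\theta\le1/(250\kappa)$ and $\eta\mu d\le1/2$, then*

$$
\mathbb E|x_1^T-x^*|^2\le\Big(1-\frac{\eta\mu}2\Big)^T\Big(D_0+\frac{G^2}{L^2}\Big)+\frac{3\gamma\sigma^2}{\mu}+726\,n\nu\kappa^2\gamma^2\sigma^2 .
$$

Theorems A and B follow by substituting their stepsizes (Section 5).

The main contribution is the proof. It has two lemmas, both shared by the two theorems. It needs no matrix norms, no coupled system of error bounds and no result from [1]. It also replaces the network factor $drc$ by $\nu$, and it avoids an independence lemma of [1] that fails for some pairs of trees (Remark 2).

The general tools have precedents. Virtual iterates come from perturbed-iterate analysis [6, 7], and a virtual iterate that corrects only the noise also appears in [5]. Exponentially weighted sequence norms were used for gradient tracking in [8]. Trees are viewed as delay lines in [9], and a delayed gradient error is bounded in terms of its own past in [10].

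## 2. Unrolling the algorithm

For $t\ge0$, let $h_i^t=\nabla f_i(x_i^t)$ and $\varepsilon_i^t=g_i^t-h_i^t$. For $t<0$, set $x_i^t=x^0$ and $y_i^t=g_i^t=h_i^t=\varepsilon_i^t=0$.

A symbol without a time index denotes the whole sequence. Let $S$ be the delay operator, $(Sw)^t=w^{t-1}$. Then (1), together with its initialization, reads

$$
x_i=S(x_{p(i)}-\gamma y_{p(i)}),\qquad y_i=(1-S)g_i+S\sum_{j:\,q(j)=i}y_j. \tag{3}
$$

Let $P_i$ be the set of nodes strictly between $i$ and the root in the pull tree, and let $m_i=|P_i|\le a_i$. Let $Q_j$ be the set of the $b_j$ non-root nodes on the push path from $j$ to the root. Define

$$
K_{ij}=\sum_{u\in P_i\cap Q_j}S^{(a_i-a_u)+(b_j-b_u)} .
$$

Each term describes one route, from $j$ up the push tree to $u$ and then down the pull tree to $i$.

**Lemma 1.** *We have*

$$
y_1=\sum_jS^{b_j}g_j,\qquad x_i=S^{m_i}x_1-\gamma\sum_{j\ne1}K_{ij}(1-S)g_j .
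$$

*Proof.* Induction from the leaves of the push tree, using (3), gives

$$
y_u=\sum_{j:\,u\in Q_j}S^{b_j-b_u}(1-S)g_j\qquad(u\ne1). \tag{4}
$$

Since $q(1)=1$, the equation at the root becomes

$$
(1-S)y_1=(1-S)g_1+S\sum_{u:\,b_u=1}y_u=(1-S)\sum_jS^{b_j}g_j .
$$

These sequences vanish at negative times, so we may cancel $1-S$. This proves the first identity.

By (3), every node $u$ with $p(u)=1$ has $x_u=x_1$. Applying (3) $m_i$ times therefore gives $x_i=S^{m_i}x_1-\gamma\sum_{u\in P_i}S^{a_i-a_u}y_u$. Now substitute (4). ∎

**The size of $K_{ij}$.** The polynomial $K_{ij}$ is a sum of at most $\min\{a_i,b_j\}$ delays, each of length at most $2d$. Its squared coefficients thus sum to at most $a_ib_j$. If $p=q$, the exponents $a_i+a_j-2a_u$ are distinct, so they sum to at most $a_i$. Let $\nu_i$ be the average over $j$ of this sum of squares. In either case,

$$
\tfrac1n\sum_i\nu_i\le\nu. \tag{5}
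$$

**The virtual iterate.** By Lemma 1, the root receives $g_j$ with delay $b_j$. We compare it with a sequence $z$ that receives $h_j$ with the same delay but receives the noise immediately. Let $z^0=x^0$ and

$$
z^{t+1}=z^t-\eta v^t-\gamma\sum_j\varepsilon_j^t,\qquad\text{where } v=\frac1n\sum_jS^{b_j}h_j. \tag{6}
$$

Both $z^t$ and $v^t$ are determined by the samples drawn before time $t$. So (6) is minibatch SGD with stepsize $\eta$ and bias $\beta=v-\nabla f(z)$.

Subtracting the accumulated updates of $x_1$ and $z$ gives, for every integer $m\ge0$,

$$
S^mx_1-z=\eta\sum_{k=1}^mS^kv+\gamma\sum_j\sum_{k=1}^{m+b_j}S^k\varepsilon_j. \tag{7}
$$

The noises $\varepsilon_j^t$ are pairwise orthogonal in $L^2$, because given the past they are centered and independent across agents. Taking $m=0$ in (7), we obtain

$$
\mathbb E|x_1^t-z^t|^2\le nc\gamma^2\sigma^2\le2n\nu\gamma^2\sigma^2. \tag{8}
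$$

## 3. One inequality for the bias

Fix a horizon $H\ge1$ and a number $\rho\in(0,1]$ with $\rho^{3d}\ge\frac14$. Define

$$
\|w\|^2=\sum_{t=0}^{H-1}\rho^{-t}\,\mathbb E|w^t|^2,\qquad s^2=n\gamma^2\sigma^2\sum_{t=0}^{H-1}\rho^{-t}.
$$

Since the gradients are Lipschitz, induction on $t$ shows that all our sequences have finite norm. We use the triangle inequality and two facts.

- **Delay.** If $w$ vanishes at negative times and $0\le k\le3d$, then $\|S^kw\|\le\rho^{-k/2}\|w\|\le2\|w\|$.
- **Noise.** If $w=\gamma\sum_{j,k}\alpha_{jk}S^k\varepsilon_j$ with constants satisfying $\sum\alpha_{jk}^2\le nM$, then $\|w\|\le s\sqrt M$, by orthogonality.

**Lemma 2.** *If $\theta\le1/50$, then*

$$
\|\beta\|^2\le16\theta^2\|\nabla f(z)\|^2+80\nu L^2s^2+16cG^2 .
$$

*Proof.* Define

$$
B_i=\max_{0\le\ell\le b_i}\|S^\ell h_i-\nabla f_i(z)\|,\qquad B=\frac1n\sum_iB_i .
$$

This one quantity controls both the bias and the gradient increments. Taking $\ell=b_i$ gives $\|\beta\|\le B$. For $j\ne1$, taking $\ell=0$ and $\ell=1$ gives $\|(1-S)h_j\|\le2B_j$.

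Fix $i$ and $0\le\ell\le b_i$. The sequences $S^\ell h_i$ and $\nabla f_i(S^\ell x_i)$ agree at times $t\ge\ell$. At times $0\le t<\ell$ they differ by $\nabla f_i(x^0)$, and there $\rho^{-t}\le4$. Hence

$$
\|S^\ell h_i-\nabla f_i(z)\|\le L\|S^\ell x_i-z\|+2\sqrt{b_i}\,|\nabla f_i(x^0)|. \tag{9}
$$

Put $m=m_i+\ell\le a_i+b_i$. Lemma 1 and (7) give

$$
\begin{aligned}
S^\ell x_i-z={}&\eta\sum_{k=1}^mS^kv-\gamma\sum_{j\ne1}S^\ell K_{ij}(1-S)h_j\\
&+\gamma\sum_j\sum_{k=1}^{m+b_j}S^k\varepsilon_j-\gamma(S^\ell-S^{\ell+1})\sum_{j\ne1}K_{ij}\varepsilon_j .
\end{aligned}
$$

Apply the delay bound to the first two terms. In the second, $S^\ell K_{ij}$ is a sum of at most $a_i$ delays of length at most $3d$, so that term has norm at most $2\gamma a_i\sum_j2B_j=4\eta a_iB$. Apply the noise bound to the last two terms. This yields

$$
\|S^\ell x_i-z\|\le2\eta(a_i+b_i)\|v\|+4\eta a_iB+s\sqrt{a_i+b_i+c}+2s\sqrt{\nu_i}.
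$$

Insert this in (9), maximize over $\ell$ and average over $i$. By Cauchy–Schwarz and (5),

$$
B\le2\theta\|v\|+4\theta B+Ls\big(\sqrt{r+2c}+2\sqrt\nu\big)+2\sqrt c\,G .
$$

We have $\|v\|\le\|\nabla f(z)\|+B$. Also $r+2c\le6\nu$ by (2), and $\sqrt6+2\le\sqrt{20}$. Therefore

$$
(1-6\theta)B\le2\theta\|\nabla f(z)\|+\sqrt{20\nu}\,Ls+2\sqrt c\,G .
$$

Square both sides. The claim follows from $(X+Y+Z)^2\le3(X^2+Y^2+Z^2)$, $(1-6\theta)^2\ge\frac34$ and $\|\beta\|\le B$. ∎

The rest is the analysis of SGD with a bias.

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Take $\rho=1$ and $H=N$, so that $s^2=Nn\gamma^2\sigma^2$. Smoothness and (6) give

$$
\begin{aligned}
\mathbb Ef(z^{t+1})&\le\mathbb E\Big[f(z^t)-\eta\langle\nabla f(z^t),v^t\rangle+\frac{L\eta^2}2|v^t|^2\Big]+\frac{Ln\gamma^2\sigma^2}2\\
&\le\mathbb E\Big[f(z^t)-\frac\eta2|\nabla f(z^t)|^2+\frac\eta2|\beta^t|^2\Big]+\frac\eta2\gamma L\sigma^2 .
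\end{aligned}
$$

The second line uses $\eta L\le1$ and $2\langle\nabla f(z^t),v^t\rangle=|\nabla f(z^t)|^2+|v^t|^2-|\beta^t|^2$. Summing over $t$,

$$
\|\nabla f(z)\|^2\le\frac{2\Delta}\eta+N\gamma L\sigma^2+\|\beta\|^2 .
$$

Apply Lemma 2. Since $16\theta^2\le\frac15$,

$$
\|\nabla f(z)\|^2\le\frac54\Big(\frac{2\Delta}\eta+N\gamma L\sigma^2+80\nu L^2s^2+16cG^2\Big).
$$

By (8), $\|\nabla f(x_1)\|^2\le2\|\nabla f(z)\|^2+4\nu L^2s^2$. Combine the two bounds and divide by $N$. ∎

### Proof of Theorem 2

The case $T=0$ is trivial. Otherwise take $H=T$ and $\rho=1-\eta\mu/2\ge\frac34$. Bernoulli's inequality gives $\rho^{3d}\ge1-\frac32\eta\mu d\ge\frac14$, so Lemma 2 applies.

Write $e^t=z^t-x^*$. Strong convexity and smoothness give

$$
\langle e^t,\nabla f(z^t)\rangle\ge\frac\mu2|e^t|^2+f(z^t)-f^*\ge\frac\mu2|e^t|^2+\frac1{2L}|\nabla f(z^t)|^2 .
$$

Since $\eta L\le\frac12$, it follows that

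$$
|e^t-\eta\nabla f(z^t)|^2\le(1-\eta\mu)|e^t|^2-\frac\eta{2L}|\nabla f(z^t)|^2 .
$$

Use Young's inequality $|X+Y|^2\le(1+\alpha)|X|^2+(1+\alpha^{-1})|Y|^2$ with $\alpha=\eta\mu/2$ and $Y=-\eta\beta^t$. By (6),

$$
\mathbb E|e^{t+1}|^2\le\rho\,\mathbb E|e^t|^2-\frac\eta{2L}\mathbb E|\nabla f(z^t)|^2+\frac{3\eta}\mu\mathbb E|\beta^t|^2+n\gamma^2\sigma^2 .
$$

Unrolling this recursion gives

$$
\mathbb E|e^T|^2\le\rho^TD_0+\rho^{T-1}\Big(-\frac\eta{2L}\|\nabla f(z)\|^2+\frac{3\eta}\mu\|\beta\|^2+s^2\Big).
$$

Insert Lemma 2. The total coefficient of $\|\nabla f(z)\|^2$ is nonpositive, because $96\kappa\theta^2\le1$. For the other terms,

$$
\rho^{T-1}s^2\le\frac{n\gamma^2\sigma^2}{1-\rho}=\frac{2\gamma\sigma^2}\mu,\qquad
\frac{48\eta c}{\rho\mu}\le\frac{64\theta\kappa}{L^2}\le\frac1{3L^2}.
$$

Thus

$$
\mathbb E|e^T|^2\le\rho^T\Big(D_0+\frac{G^2}{3L^2}\Big)+\frac{2\gamma\sigma^2}\mu+480n\nu\kappa^2\gamma^2\sigma^2. \tag{10}
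$$

Finally, Young's inequality with $\alpha=1/(2\kappa^2)\le\frac12$, together with (8), gives

$$
\mathbb E|x_1^T-x^*|^2\le(1+\alpha)\,\mathbb E|e^T|^2+6n\nu\kappa^2\gamma^2\sigma^2 .
$$

Strong convexity gives $\mu^2D_0\le|\nabla f(x^0)|^2\le G^2$, so $\alpha D_0\le G^2/(2L^2)$. Use this for the $D_0$ term of (10), and use $1+\alpha\le\frac32$ for the other terms. ∎

## 5. Substituting the stepsizes

### Proof of Theorem A

Take $\nu=rc$. We may assume $\Delta>0$, since otherwise $\gamma=0$ and $\nabla f(x^0)=0$.

We have $r\le d_R\frac{n-1}n\le d_Rc$, so $r^2\le d_Rrc\le\Gamma^2$. Likewise $c\le\Gamma$. Hence $\theta\le2n\gamma L\Gamma\le1/50$, and Theorem 1 applies.

The number $\gamma$ is at most each of its three candidate values, and $1/\gamma$ is at most the sum of their reciprocals. Therefore

$$
\frac{5\Delta}{\eta N}\le\frac{500L\Gamma\Delta}N+12U+34V,\qquad 3\gamma L\sigma^2\le2U,\qquad204nrc\gamma^2L^2\sigma^2\le5V .
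$$

This proves Theorem A, with constants $(14,39,500,40)$ in place of $(100,300,800,50)$. ∎

### Proof of Theorem B

Take $\nu=rc$ and $T\ge1$, the case $T=0$ being trivial. The stepsize satisfies $\eta L\kappa\le1/(1000drc)$. Since $1\le r+c\le4rc$, both stepsize conditions of Theorem 2 hold.

The same bound gives $726nrc\kappa^2\gamma^2\sigma^2\le\gamma\sigma^2/\mu$. So the two noise terms in Theorem 2 total at most

$$
\frac{4\gamma\sigma^2}\mu\le\frac{64\sigma^2\log(nN)}{n\mu^2N}.
$$

Considering the two possible values of $\gamma$, and using $T\ge N/2$,

$$
(1-\eta\mu/2)^T\le e^{-\eta\mu T/2}\le\max\big\{(nN)^{-4},\ e^{-T/(2000drc\kappa^2)}\big\}.
$$

This proves Theorem B, even with its second term deleted. ∎

### Shorter transient times

As in [1], the transient time is the number of iterations after which the centralized rate dominates the bound. Here $L,\mu,\sigma,\Delta,G,D_0$ are treated as constants.

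In Theorem 1, take $\gamma=\min\big\{\frac1{50nL(r+c)},\big(\frac\Delta{nL\sigma^2N}\big)^{1/2}\big\}$. The bound is then at most

$$
8\sqrt{\frac{L\Delta\sigma^2}{nN}}+\frac{\big(250(r+c)+204\nu\big)L\Delta+40cG^2}N .
$$

By (2), the transient time is $O(n\nu^2)$. The bound in [1] is $O(n(drc)^2)$.

In Theorem 2, take $\gamma=\min\big\{\frac1{250n\kappa L(r+c)},\frac1{2n\mu d},\frac{4\log(nN)}{n\mu N}\big\}$. The bound is then

$$
\tilde O\Big(\frac1{nN}+\frac\nu{nN^2}+e^{-\Omega(T/d)}\Big).
$$

The transient time is $\tilde O(\nu+d)$. The bound in [1] is $\tilde O(drc)$.

We always have $\nu\le n^2$. On an undirected network, one breadth-first tree can serve in both directions, and then $\nu=r$ and $d$ are at most the diameter. This gives the following comparison.

| Network | Nonconvex, [1] | Nonconvex, here | Strongly convex, [1] | Strongly convex, here |
|---|---|---|---|---|
| Any strongly connected digraph | $O(n^7)$ | $O(n^5)$ | $\tilde O(n^3)$ | $\tilde O(n^2)$ |
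| Any connected undirected graph | $O(n^7)$ | $O(n^3)$ | $\tilde O(n^3)$ | $\tilde O(n)$ |
| Square grid | $O(n^4)$ | $O(n^2)$ | $\tilde O(n^{3/2})$ | $\tilde O(n^{1/2})$ |

## 6. Two remarks on the original paper

Neither remark is used in the proofs above.

**Remark 1 (the factors of $L$).** The proof of Theorem 4.1 in [1] uses the stepsize cap $1/(100nL\Gamma)$ and the quadratic term $2400nd_CrcL^2\sigma^2\gamma^2$. These give Theorem A as stated here. The printed version agrees with it when $L=1$, but cannot hold for all $L$.

To see this, take exact gradients, $f_i(x)=\lambda x^2/2$, $x^0=1$ and $L=\lambda/\delta$. Fix $\sigma>0$ and $N>100c$. Since $\gamma\lambda\le\delta$, a small fixed $\delta$ keeps the first $N$ iterates close to 1, and the left side is at least $\frac34\lambda^2$. The printed right side is at most $\frac12\lambda^2+O(\lambda^{4/3})$, which is smaller for large $\lambda$.

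**Remark 2 (why a virtual iterate is used).** Both proofs in [1] rely on its Lemma 3.18, which asserts that

$$
\mathbb E\Big\langle\nabla f(x_1^t),\sum_{j:\,b_j=k}\varepsilon_j^{t-k}\Big\rangle=0 .
$$

This can fail, because noise may reach the root early through a pull edge. Take $n=4$, the push path $4\to3\to2\to1$, and $p(3)=p(4)=1$, $p(2)=4$. Let $f_i(x)=x^2/2$, with independent additive noise of variance $\sigma^2$.

For $t\ge3$, the noise $\varepsilon_4^{t-3}$ reaches $x_1^t$ by exactly one route:

$$
y_4^{t-3}\to x_2^{t-2}\to g_2^{t-2}\to y_1^{t-1}\to x_1^t .
$$

Its coefficient along this route is $(-\gamma)^2$. For $k=3$ the expectation is therefore $\gamma^2\sigma^2\ne0$. The sequence $z$ in (6) receives only fresh noise, so our proof holds for every pair of trees.

## References

1. R. You and S. Pu. *Distributed learning over arbitrary topology: linear speed-up with polynomial transient time.* arXiv:2503.16123, 2025. Numbering follows the version whose main results are in Section 4.
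2. R. You and S. Pu. *B-ary tree push-pull method is provably efficient for distributed learning on heterogeneous data.* NeurIPS, 2024.
3. R. You and S. Pu. *Stochastic push-pull for decentralized nonconvex optimization.* arXiv:2506.07021, 2025.
4. L. Liang, G. Luo and K. Yuan. *On the linear speedup of the push-pull method for decentralized optimization over digraphs.* arXiv:2506.18075, 2025.
5. F. Wang, Y. He, S. Alghunaim and K. Yuan. *On the limits of stochastic push-pull over time-varying digraphs.* arXiv:2610.32422, 2026.
6. H. Mania, X. Pan, D. Papailiopoulos, B. Recht, K. Ramchandran and M. I. Jordan. *Perturbed iterate analysis for asynchronous stochastic optimization.* SIAM Journal on Optimization, 2017.
7. S. U. Stich and S. P. Karimireddy. *The error-feedback framework: better rates for SGD with delayed gradients and compressed communication.* arXiv:1909.05350, 2019.
8. A. Nedić, A. Olshevsky and W. Shi. *Achieving geometric convergence for distributed optimization over time-varying graphs.* arXiv:1607.03218, 2016.
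9. T. Vogels, L. He, A. Koloskova, T. Lin, S. P. Karimireddy, S. U. Stich and M. Jaggi. *RelaySum for decentralized deep learning on heterogeneous data.* NeurIPS, 2021.
10. M. Gürbüzbalaban, A. Ozdaglar and P. Parrilo. *On the convergence rate of incremental aggregated gradient algorithms.* arXiv:1506.02081, 2015.
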